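# An elementary proof of the Ferreira–Gomes existence theorem for stationary mean-field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and Gomes proved that stationary monotone mean-field games have weak solutions in $L^1\times W^{1,\gamma}$, allowing degenerate diffusion, congestion and nonlocal coupling. We give a short, self-contained proof that uses no regularization, no elliptic theory and no fixed-point theorem. We solve the weak formulation on finite-dimensional polytopes by minimizing a sum of squares. We then bound each solution by testing at the midpoint between it and a constant. The proof also shows that several of the original hypotheses are unnecessary.

## 1. The theorem

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. All integrals are over $\mathbb T^d$, which has volume one. Let $\mathbb E$ be $(0,\infty)$ or $[0,\infty)$. We are given a Hamiltonian
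$$H=H(x,p,M,m,\theta):\ \mathbb T^d\times\mathbb R^d\times\mathbb R^{d\times d}\times\mathbb E\times\mathbb R\to\mathbb R$$
and a possibly nonlinear, nonlocal operator $h$ that sends densities to functions on $\mathbb T^d$. On the convex set
$$K=C^\infty(\mathbb T^d;\mathbb E)\times C^\infty(\mathbb T^d)$$
define
$$A(\eta,v)=\Big(-v-H,\ \ \eta-1-\operatorname{div}(\eta D_pH)+\sum_{i,j}(\eta D_{M_{ij}}H)_{x_ix_j}\Big),\tag{1}$$
where $H$ and its derivatives are evaluated at $(x,Dv,D^2v,\eta,h(\eta))$. The stationary mean-field game is the system $A(m,u)=0$.

Write $\langle(f_1,f_2),(\eta,v)\rangle=\int(f_1\eta+f_2v)$. Following [FG], a pair of distributions $z=(m,u)$ with $m\ge0$ is a **weak solution** if
$$\langle Aw,\,w-z\rangle\ge0\qquad\text{for all }w\in K.\tag{2}$$
Our solution will be integrable, so the pairing in (2) is an ordinary integral.

We make five assumptions.

**(A1)** $H$ is $C^\infty$, and $h(\eta)\in C^\infty(\mathbb T^d)$ for every $\eta\in C^\infty(\mathbb T^d;\mathbb E)$. Thus $Aw$ is smooth for every $w\in K$.

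**(A2)** $\langle Aw-Aw',w-w'\rangle\ge0$ for all $w,w'\in K$.

**(A3)** There are $\gamma>1$, $\tau\in[0,1)$, $C_1,C_2>0$ and a continuous function $g$ such that, whenever $m>0$,
$$L:=-H+D_pH\cdot p+D_MH:M\ \ge\ \frac1{C_1}m^{-\tau}|p|^\gamma+C_2\,g(x,m,\theta)-C_1 .$$

The last two assumptions concern the functional $\Phi(\eta)=\int\eta\,g(x,\eta,h(\eta))$, defined for smooth $\eta>0$.

**(A4)** For every $\delta>0$ there is $c_\delta$ such that $\int\eta\le\delta\,\Phi(\eta)+c_\delta$ for all smooth $\eta>0$.

**(A5)** Every sequence of smooth $\eta_n>0$ with $\sup_n\Phi(\eta_n)<\infty$ has a subsequence that converges weakly in $L^1(\mathbb T^d)$.

**Theorem.** *Under (A1)–(A5), there is a weak solution $(m,u)\in L^1(\mathbb T^d)\times W^{1,\gamma}(\mathbb T^d)$ with $m\ge0$ and $\int m=1$.*

**This contains the main theorem of [FG].** We use the statement and labels of arXiv:1512.05828. Theorem 1.1 there has the same conclusion, under hypotheses (h1), (g1), (g2) and (H1)–(H3). These imply ours as follows.

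- (H2) says that $H$ is $C^\infty$. Hypothesis (h1a) says that $h$ maps densities in $W^{\kappa,2}$ into $W^{\kappa,2}$ for every $\kappa>d/2+1$. By Sobolev embedding, (A1) holds.
- (H3) is (A2), and (H1a) gives (A3).
- (g1a) says that $g=g_1+g_2$ with $g_2(x,\eta,h(\eta))\ge0$, so $\int\eta g_1\le\Phi(\eta)$. Hypotheses (g1c) and (g2) give (A4) and (A5) with the smaller quantity $\int\eta g_1$ in place of $\Phi(\eta)$. They therefore imply (A4) and (A5).

## 2. Previous proofs and what is new

**Previous proofs.** Ferreira and Gomes [FG, §§3–4] add $\varepsilon_1(1+\Delta^{2k})+\varepsilon_2(1-\Delta)$ to each equation, with $2k-4>d/2+1$. They also add a singular penalty that keeps $m$ positive. They solve the resulting system by continuation. This requires a pointwise lower bound on $m$, an elliptic bootstrap, the Lax–Milgram theorem and the implicit function theorem. Uniform estimates and Minty's method then remove the regularization.

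Ferreira, Gomes and Tada [FGT1, FGT2] treat related problems using Schaefer's fixed-point theorem in place of continuation. They keep the high-order regularization.

The simplest later approach that I know is due to Ferreira, Gomes and Üçer [FGU]. It combines a low-order $p$-Laplacian regularization with an abstract existence theorem for coercive monotone operators, and under suitable growth conditions it gives strong solutions. It treats first-order local Hamiltonians with power-type coercivity in $m$, so it does not cover the theorem above. Gomes and Üçer [GU] develop this method for time-dependent first-order games. They use an extension of the Debrunner–Flor theorem in reflexive spaces, again with a regularization. For second-order stationary games, the recent paper [FGM] still refers to [FG] for the existence of weak solutions.

**What is new.**

1. *The proof works with $A$ itself.* It solves no auxiliary PDE and invokes no existence theorem for monotone operators. Beyond calculus and finite-dimensional compactness, it uses three textbook facts:
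   - the Poincaré inequality $\|v-\int v\|_{L^\gamma}\le C\|Dv\|_{L^\gamma}$;
   - bounded sequences in $W^{1,\gamma}$ have weakly convergent subsequences;
   - $C(\mathbb T^d)$ is separable.

   The key step is the midpoint estimate of Lemma 2.

2. *Fewer hypotheses are needed.* We drop both bounds on $\int H$ in (H1b), and the bounds on $\int g_2$ and $\int g_1$ in (g1b) and (g1c). We also drop the Fréchet differentiability (h1b) of $h$, which need not even be continuous. Section 4 gives a natural example that is covered here but fails (H1).

**Credit for the ingredients.** Lemma 1 is classical and goes back to Minty [M] and Debrunner–Flor [DF]; see also [C]. We prove it in full, using the sum of squared positive parts that Brown and von Neumann [BN] used for symmetric games. Exhaustion by finite-dimensional sets is standard for variational inequalities [HS]. Testing along a segment that starts at the solution is Minty's trick. Here we stop at the midpoint instead of passing to a limit. Identity (5) is the usual energy identity for mean-field games, a version of which underlies the estimates in [FG].

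## 3. Proof of the theorem

A *polytope* will mean the convex hull of a nonempty finite subset of $K$. It is a compact subset of a finite-dimensional space, and it lies in $K$.

### Step 1. Solving the inequality on a polytope

**Lemma 1.** *Every polytope $P$ contains a point $z$ such that*
$$\langle Aw,\,w-z\rangle\ge0\qquad\text{for all }w\in P.\tag{3}$$

*Proof.* For each $w$, the inequality defines a closed set of points $z\in P$. By compactness, it suffices to satisfy it for finitely many given points $w_1,\dots,w_k\in P$.

Consider the affine functions $\ell_i(z)=\langle Aw_i,z-w_i\rangle$. Let $z$ minimize the $C^1$ function $\sum_i\max(\ell_i,0)^2$ over $P$, and put $\lambda_i=\max(\ell_i(z),0)$. We must show that every $\lambda_i$ is zero.

The derivative at $z$ in the direction $w_j-z$ is nonnegative. Hence, for each $j$,
$$\sum_i\lambda_i^2=\sum_i\lambda_i\,\ell_i(z)\le\sum_i\lambda_i\,\ell_i(w_j).$$
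Multiply by $\lambda_j$, sum over $j$, symmetrize in $i$ and $j$, and use (A2):
$$\Big(\sum_j\lambda_j\Big)\Big(\sum_i\lambda_i^2\Big)\le\sum_{i,j}\lambda_i\lambda_j\langle Aw_i,w_j-w_i\rangle=-\frac12\sum_{i,j}\lambda_i\lambda_j\langle Aw_i-Aw_j,w_i-w_j\rangle\le0 .$$
Since the $\lambda_i$ are nonnegative, they all vanish. ∎

### Step 2. The midpoint estimate

**Lemma 2.** *Let $P$ be a polytope containing the constant pairs $(\frac12,0)$ and $(\frac32,0)$, and let $z=(m,u)\in P$ satisfy (3). Then, for some $a\in\{\frac12,\frac32\}$,*
$$\Phi\Big(\frac{m+a}2\Big)\le C\qquad\text{and}\qquad\|u\|_{W^{1,\gamma}}\le C,$$
*where $C$ does not depend on $P$ or $z$.*

*Proof.* Take $a=\frac32$ if $\int u\ge0$, and $a=\frac12$ otherwise. Set
$$e=(a,0),\qquad w=(\eta,v)=\frac{z+e}2\in P,\qquad \bar v=\int v .$$
Then $\eta\ge\frac14$ and $(2a-2)\bar v=|\bar v|$.

Since $w-z=e-w$, inequality (3) gives $\langle Aw,e-w\rangle\ge0$. Using this, and then (A2) for the points $w$ and $2e$ of $K$, we get
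$$\langle Aw,w\rangle\ \le\ \langle Aw,2e-w\rangle\ \le\ \langle A(2e),2e-w\rangle.\tag{4}$$

We compute the two ends of (4). On the left, integration by parts in (1) gives
$$\langle Aw,w\rangle=\int\eta L-\bar v,\tag{5}$$
with $L$ evaluated at $(x,Dv,D^2v,\eta,h(\eta))$.

On the right, $A(2e)=(f_1,f_2)$ is one of the two fixed smooth pairs $A(1,0)$ and $A(3,0)$. By (1), $\int f_2=2a-1$. The Poincaré inequality therefore gives a constant $B>0$, independent of $P$ and $z$, such that
$$\begin{aligned}\langle A(2e),2e-w\rangle&=\int f_1\,(2a-\eta)-\int f_2\,(v-\bar v)-(2a-1)\bar v\\&\le B\Big(1+\int\eta+\|Dv\|_{L^\gamma}\Big)-(2a-1)\bar v .\end{aligned}$$
Since $(2a-2)\bar v=|\bar v|$, inequality (4) yields
$$\int\eta L+|\bar v|\le B\Big(1+\int\eta+\|Dv\|_{L^\gamma}\Big).$$

Now insert (A3), noting that $\eta^{1-\tau}\ge\frac14$:
$$\frac1{4C_1}\|Dv\|_{L^\gamma}^\gamma+C_2\Phi(\eta)+|\bar v|\le B+(B+C_1)\int\eta+B\|Dv\|_{L^\gamma}.$$
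Absorb the term containing $\int\eta$ by (A4) with $\delta=C_2/(2B+2C_1)$. Absorb the last term by Young's inequality, using $\gamma>1$. This leaves
$$\frac1{8C_1}\|Dv\|_{L^\gamma}^\gamma+\frac{C_2}2\Phi(\eta)+|\bar v|\le C',$$
with $C'$ independent of $P$ and $z$.

By (A4), $\Phi(\eta)\ge-c_\delta/\delta$, so each of the three terms is bounded. Since $u=2v$, the Poincaré inequality bounds $\|u\|_{W^{1,\gamma}}$. ∎

### Step 3. Passing to the limit

The graph $\{(w,Aw):w\in K\}$ is a subset of the separable metric space $C(\mathbb T^d;\mathbb R^4)$, so it is separable. Choose $w_1,w_2,\ldots\in K$ such that the points $(w_i,Aw_i)$ are dense in the graph for the uniform norm. Let
$$P_n=\operatorname{conv}\big\{(\tfrac12,0),\,(\tfrac32,0),\,w_1,\dots,w_n\big\}.$$
Let $z_n=(m_n,u_n)\in P_n$ be given by Lemma 1, and let $a_n$ be given by Lemma 2.

Pass to a subsequence on which $a_n$ is constant. By Lemma 2 and (A5), there is a further subsequence along which $(m_n+a_n)/2$ converges weakly in $L^1$ and $u_n$ converges weakly in $W^{1,\gamma}$. Along it,
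$$z_n\rightharpoonup z=(m,u)\quad\text{in }L^1\times W^{1,\gamma},$$
and $m\ge0$ because $m_n\ge0$.

Fix $i$. For $n\ge i$ we have $\langle Aw_i,w_i-z_n\rangle\ge0$. Since $Aw_i$ is a bounded function, it follows that
$$\langle Aw_i,w_i-z\rangle\ge0 .$$
Since $z$ is integrable, the map $(w,f)\mapsto\langle f,w-z\rangle$ is continuous for the uniform norm. By density in the graph, (2) holds for every $w\in K$.

### Step 4. The total mass

Test (2) with the constant pair $w=(1,t)$, where $t\in\mathbb R$. By (1), $A(1,t)=A(1,0)-(t,0)$, and the second component of $A(1,0)$ has integral zero. Hence
$$0\le\langle A(1,t),(1,t)-z\rangle=\langle A(1,0),(1,0)-z\rangle+t\Big(\int m-1\Big).$$
This holds for every real $t$, so $\int m=1$. The theorem is proved. ∎

## 4. The hypotheses are strictly weaker

This section is not needed for the proof. Take $\mathbb E=(0,\infty)$, $h=0$, $0<\tau<1$, a smooth nonconstant function $\sigma\ge0$, and
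$$H=\frac{|p|^2}{2m^\tau}-\ln m-\sigma(x)\operatorname{tr}M .$$
This Hamiltonian combines congestion, logarithmic coupling and possibly degenerate diffusion. It belongs to the model family in the introduction of [FG].

**It satisfies (A1)–(A5).** Assumption (A1) is clear. We have $L=|p|^2/(2m^\tau)+\ln m$, so (A3) holds with $\gamma=2$ and $g=\ln m$. Then $\Phi(\eta)=\int\eta\ln\eta$. The function $s\ln s$ is bounded below and superlinear. This gives (A4) directly, and (A5) by uniform integrability and the Dunford–Pettis theorem.

For (A2), the linear part $(\eta,v)\mapsto(-v+\sigma\Delta v,\ \eta-\Delta(\sigma\eta))$ of $A$ is skew-symmetric. After an integration by parts, it remains to check that
$$(m,p)\mapsto\Big(\ln m-\frac{|p|^2}{2m^\tau},\ m^{1-\tau}p\Big)$$
is monotone on $(0,\infty)\times\mathbb R^d$. The quadratic form of its Jacobian, evaluated on $(s,q)$, is
$$\frac{s^2}m+m^{-1-\tau}\Big(\Big|mq-\frac\tau2sp\Big|^2+\frac{\tau(2-\tau)}4s^2|p|^2\Big)\ge0 .$$

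**It fails (H1) for every choice of $g$ and of the constants.** Hypothesis (H1b) implies that, for some $C_3>0$ and all smooth $(m,u)$ with $m>0$,
$$\int H\ge-C_3\int g-C_1 .$$
Hypothesis (H1a) at $p=0$ gives $C_2g\le\ln m+C_1$. Together they imply $\int H\ge-C(1+\ln k)$ for every constant density $m=k\ge1$ and every smooth $u$. But the choice $u=-k^\tau\sigma$ gives
$$\int H=-\frac{k^\tau}2\int|D\sigma|^2-\ln k,$$
which contradicts this bound as $k\to\infty$.

## References

[BN] G. W. Brown and J. von Neumann, *Solutions of games by differential equations*, in Contributions to the Theory of Games I, Ann. of Math. Studies 24, Princeton, 1950, 73–79.

[C] J.-P. Crouzeix, *An elementary proof of the existence of solutions of a monotone variational inequality in the finite-dimensional case*, J. Optim. Theory Appl., doi:10.1007/s10957-015-0760-6.

[DF] H. Debrunner and P. Flor, *Ein Erweiterungssatz für monotone Mengen*, Arch. Math. 15 (1964), 445–447.

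[FG] R. Ferreira and D. Gomes, *Existence of weak solutions to stationary mean-field games through variational inequalities*, arXiv:1512.05828 (2015); SIAM J. Math. Anal. 50 (2018), 5969–6006.

[FGM] R. Ferreira, D. Gomes and B. Majrashi, *Weak-strong uniqueness for second-order mean-field games*, arXiv:2604.00681 (2026).

[FGT1] R. Ferreira, D. Gomes and T. Tada, *Existence of weak solutions to first-order stationary mean-field games with Dirichlet conditions*, Proc. Amer. Math. Soc. 147 (2019), 4713–4731.

[FGT2] R. Ferreira, D. Gomes and T. Tada, *An introduction to monotonicity methods in mean-field games*, arXiv:2502.20091 (2025).

[FGU] R. Ferreira, D. Gomes and M. Üçer, *Solving mean-field games with monotonicity methods in Banach spaces*, arXiv:2506.21212 (2025).

[GU] D. Gomes and M. Üçer, *Existence and structure for first-order time-dependent mean-field games with local couplings*, arXiv:2606.28378 (2026).

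[HS] P. Hartman and G. Stampacchia, *On some non-linear elliptic differential-functional equations*, Acta Math. 115 (1966), 271–310.

[M] G. J. Minty, *On the simultaneous solution of a certain system of linear inequalities*, Proc. Amer. Math. Soc. 13 (1962), 11–12.
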